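# Heavy-Traffic Limits via Utility-Maximization for Multiclass Networks of Processor-Sharing Queues with General Service Times and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a heavy-traffic limit theorem for open multiclass networks of processor-sharing (PS) stations. Arrivals are renewal, routing is Markovian with arbitrary feedback, and any number of stations may be bottlenecks. Service times may have any non-lattice laws with finite variance. The scaled queue lengths converge to a linear image of a semimartingale reflecting Brownian motion (SRBM) with explicit data. When the bottlenecks are approached from underload, the long-run distributions and means converge as well. Network theorems of this kind were previously available for PS only with phase-type service times. The proof regards PS as the solution of a utility-maximization problem and uses an associated cost as a Lyapunov function. Its main step shows that every bounded fluid solution defined for all negative times is a fixed point.

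## 1 Introduction

A request in a time-shared computer or communication system typically visits several resources, some of them repeatedly, and shares each one with the other requests present. The standard model is an open multiclass network of PS stations. With Poisson arrivals its stationary law has product form [1]. With other arrival processes there is no such formula, and one looks for a Brownian approximation. The general theory of these approximations [3, 21] requires head-of-the-line service. Under PS all jobs are partially served at once, and the state records every residual service time. To our knowledge, a heavy-traffic theorem for PS networks with general service times has remained open.

We prove such a theorem for all non-lattice service laws with finite variance, with no restriction on the routing. We also justify the resulting long-run approximation, including convergence of means, under the same assumptions.

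The method resembles W. Dai's analysis of rate scheduling in fading channels [4], which builds on Ye and Yao [23]. There, a utility-maximizing allocation is paired with a cost function. The cost is a Lyapunov function on a fine time scale, it forces the state onto the set of cost minimizers, and a Skorohod problem then identifies the limit. Our proof has a similar outline, with a different cost that is compatible with feedback and with partially served jobs.

**Literature Review**

Bramson [2, 3] and Williams [21] proved heavy-traffic theorems for networks with head-of-the-line proportional processor sharing. By treating phases as classes, their results cover PS with phase-type service times. For a single PS station with general service times, Grishechkin [6] studied the steady state. Gromoll [7] proved the diffusion limit for atomless service laws with more than four moments. Lambert, Simatos and Zwart [8] needed only two moments when arrivals are Poisson. Loeser [10] recently treated a multiclass queue with reneging.

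For bandwidth-sharing networks, Vlasiou, Zhang and Zwart [17] obtained a diffusion limit, and Wang, Maguluri, Srikant and Ying [18] justified its steady state. Both papers assume phase-type sizes, and their limit theorems have no routing between routes. See [22] for a survey.

Our Lyapunov function has two antecedents. Its utility part is the entropy function of Bramson [2], whose interpretation through proportional fairness is due to Massoulié [12]. Its other part is a relative entropy. Puha and Williams [15] and Mulvany, Puha and Williams [13] used relative entropy for the fluid model of a single PS station. The reduction to fluid windows goes back to [3].

The present analysis differs from these studies in three respects.

First, the input of a station is the output of other stations. It need not have a bounded rate even in the fluid limit, and stations may be empty on complicated sets of times. We derive the regularity of these flows from an entropy balance.

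Second, we do not prove uniform attraction over a family of measure-valued initial states. We classify the bounded fluid solutions with an infinite past, by a Choquet–Deny type argument in the time scale of attained service.

Third, the long-run bound comes from a distributional inequality that holds at every large scale. This is why two moments suffice.

Section 2 describes the network and the cost. Section 3 states the main theorem, and Section 4 gives two applications. Section 5 proves the theorem, apart from the classification of fluid solutions, which is proved in Section 6.

## 2 Processor-Sharing Networks with Feedback

### 2.1 Primitive Data

There are finitely many stations $k$, each with a unit-rate server, and classes $j=1,\dots,J$. Class $j$ is served at station $k(j)$, and we write $j\in k$ if $k(j)=k$. A prime denotes transposition and $|\cdot|$ is the $\ell^1$ norm. We consider a sequence of networks indexed by $r=1,2,\dots$, and usually suppress $r$.

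External arrivals to class $j$ form a renewal process $E_j$ with interarrival times $\xi_{j,i}/\lambda_j^r$, $i\ge0$. The $\xi_{j,i}$ are positive and i.i.d., with mean one and finite variance $c_j^2$. There are no such arrivals if $\lambda_j^r=0$.

The $i$th job to enter class $j$ requires service $S_{j,i}>0$. These requirements are i.i.d. with law $G_j$, tail $\bar G_j$ and mean $m_j$. We assume that
$$\mathbb E S_j^2<\infty,\qquad G_j\text{ is not concentrated on a set of the form }x+y\mathbb Z. \tag{2.1}$$

The $i$th job to leave class $j$ is routed by an i.i.d. vector $\phi_{j,i}$. It equals the unit vector $e_l$ with probability $P_{jl}$, and equals $0$, meaning exit, otherwise. The matrix $P$ has spectral radius less than one.

All these sequences are independent, and their laws do not depend on $r$. Simultaneous events are ordered by a fixed rule. Each variable is revealed when it is first used. In particular, $\xi_{j,i}$ is revealed at the $i$th external arrival to class $j$, and $\xi_{j,0}$ at time zero.

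### 2.2 The Utility-Maximizing Allocation and Queueing Dynamics

For queue lengths $q$, the class service rates under PS solve
$$\max\Big\{\sum_j q_j\log y_j:\ y\ge0,\ \sum_{j\in k}y_j\le1\text{ for all }k\Big\}. \tag{2.2}$$
The Lagrange multiplier of station $k$ is $z_k=\sum_{j\in k}q_j$, and each job there is served at rate $1/z_k$.

Let $Q_j(t)$ be the number of class $j$ jobs, and put
$$Z_k=\sum_{j\in k}Q_j,\qquad v_k(t)=\int_0^t\frac{du}{Z_k(u)\vee1}.$$
A job that enters station $k$ at time $s$ with requirement $S$ has residual requirement $(S-v_k(t)+v_k(s))^+$ for that visit at time $t$. Let $A_j(t)$ and $D_j(t)$ count the entries to and departures from class $j$ in $(0,t]$. Then
$$Q=Q(0)+A-D,\qquad A=E+P'D+N^R, \tag{2.3}$$
where $N^R(t)=\sum_j\sum_{i\le D_j(t)}(\phi_{j,i}-P'e_j)$.

Let $\lambda=\lim\lambda^r$, and define
$$\alpha=(I-P')^{-1}\lambda,\qquad \rho_j=\alpha_jm_j,\qquad \beta_j=\tfrac12\alpha_j\mathbb ES_j^2,\qquad \varrho_k=\sum_{j\in k}\rho_j .$$
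We assume that $\alpha>0$, that $\varrho_k\le1$ for all $k$, and that the set $\mathcal K_0=\{k:\varrho_k=1\}$ of bottlenecks is not empty.

### 2.3 The Dual Cost

Consider a fluid state in which the attained service of class $j$ has density $\alpha_j\bar G_j(x)h_j(x)$, $x\ge0$, with total mass $q_j$. Its cost is
$$H=\sum_j\alpha_j\int_0^\infty\bar G_j(x)h_j(x)\log\frac{h_j(x)}{z_{k(j)}}\,dx .$$
This is the sum of two terms. The first is $\sum_jq_j\log(q_j/(\rho_jz_{k(j)}))$, the amount by which the maximum in (2.2) exceeds the utility of the nominal rates $\rho$. The second is the sum over $j$ of $q_j$ times the relative entropy of the normalized profile with respect to $\bar G_j/m_j$.

With $\psi(x)=x\log x-x+1\ge0$, we can also write
$$H=\sum_jH_j+\sum_k(1-\varrho_k)z_k,\qquad H_j=\alpha_j\int_0^\infty\bar G_j(x)\,z_{k(j)}\,\psi\Big(\frac{h_j(x)}{z_{k(j)}}\Big)dx, \tag{2.4}$$
where $H_j=0$ if $z_{k(j)}=0$. The minimizers, for which $H=0$, are called *fixed points*. At a fixed point, class $j$ has mass $\rho_jz_{k(j)}$ and residual work $\beta_jz_{k(j)}$, and only bottlenecks are occupied.

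### 2.4 Performance Measure Processes

Let $W_j(t)$ be the total residual requirement of the current visits in class $j$. Let $Z=(Z_k)_{k\in\mathcal K_0}$, and let $Y$ be the vector of cumulative idle times of the bottlenecks. Put $B_{kj}=1_{\{j\in k\}}$ for $k\in\mathcal K_0$, and
$$\Gamma=B\,\mathrm{diag}(m)(I-P')^{-1}.$$
Thus $\Gamma_{kj}$ is the expected total work for station $k$ brought by a job entering class $j$, and $\Gamma\lambda=\mathbf 1$.

Define the workload $U=BW+\Gamma P'Q$ and put $N_j^S(t)=\sum_{i\le A_j(t)}(S_{j,i}-m_j)$. Work conservation and (2.3) give
$$U=U(0)+X+Y,\qquad X(t)=\Gamma\big(E(t)+N^R(t)\big)+BN^S(t)-t\mathbf 1. \tag{2.5}$$
At a fixed point the workload is $\Delta z$, where
$$\Delta=B\,\mathrm{diag}(\beta)B'+\Gamma P'\mathrm{diag}(\rho)B'. \tag{2.6}$$

## 3 Main Theorem: Diffusion and Long-Run Limits

The heavy traffic condition is
$$r(\lambda^r-\lambda)\to\theta,\qquad \lambda_j^r=0\ \text{ whenever }\lambda_j=0. \tag{3.1}$$
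Set
$$\gamma=-\Gamma\theta,\qquad R=\Delta^{-1},\qquad \Sigma=\Delta+\Delta'+\Gamma\,\mathrm{diag}\big(\lambda_j(c_j^2-1)\big)\Gamma' .$$
Lemma 5.1 shows that $R$ exists and is completely-$\mathcal S$, and that $\Sigma$ is positive definite. By [16], for each initial law there is an SRBM
$$\hat Z=\hat Z(0)+R\hat X+R\hat Y\ge0, \tag{3.2}$$
unique in law. Here $\hat X$ is a Brownian motion from zero with drift $-\gamma$ and covariance $\Sigma$, and $\hat X(t)+\gamma t$ is a martingale in the filtration of $(\hat Z,\hat X,\hat Y)$. Each $\hat Y_k$ starts at zero, is continuous and nondecreasing, and increases only when $\hat Z_k=0$. We put $\hat Z_k=0$ for $k\notin\mathcal K_0$.

**Theorem 3.1.** *Suppose that (2.1) and (3.1) hold and that the networks start empty.*

**Part A:** *As $r\to\infty$, jointly in $j$ and in the Skorohod topology,*
$$\Big(\frac{Q_j^r(r^2\cdot)}r,\ \frac{W_j^r(r^2\cdot)}r,\ \frac{Y^r(r^2\cdot)}r\Big)\Rightarrow\big(\rho_j\hat Z_{k(j)},\ \beta_j\hat Z_{k(j)},\ \hat Y\big),$$
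*where $\hat Z$ is the SRBM (3.2) started at zero.*

**Part B:** *Suppose also that $\gamma_k>0$ for all $k\in\mathcal K_0$. Then the SRBM has a unique stationary law. Let $\hat Z(\infty)$ have this law, and put $\hat Q_j(\infty)=\rho_j\hat Z_{k(j)}(\infty)$. For every continuous $f$ of at most linear growth,*
$$\lim_{r\to\infty}\limsup_{T\to\infty}\Big|\frac1T\int_0^T\mathbb Ef\Big(\frac{Q^r(t)}r\Big)dt-\mathbb Ef\big(\hat Q(\infty)\big)\Big|=0. \tag{3.3}$$

**Remark 3.1.** Part B uses time averages, so it needs no irreducibility assumption on the arrivals. Whenever $Q^r(t)$ has a limit in distribution $Q^r(\infty)$, it gives $Q^r(\infty)/r\Rightarrow\hat Q(\infty)$ with convergence of means. Lattice service laws and infinite variances are not covered. Example 4.2 shows that the non-lattice condition cannot simply be deleted.

## 4 Applications

**Example 4.1 (one bottleneck).** Suppose that the network has a single bottleneck and $\gamma>0$. Then $\hat Z(\infty)$ is exponential with mean
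$$\frac{\Sigma}{2\gamma\Delta}=\frac1\gamma\Big(1+\frac1{2\Delta}\sum_j\lambda_j(c_j^2-1)\Gamma_j^2\Big).$$
By Part B, the long-run mean population is $r$ times this number, up to $o(r)$. For Poisson arrivals we recover the value $1/\gamma$ given by the product form. The second term measures the loss of insensitivity for other arrival processes.

**Example 4.2 (opposite routes).** Take two stations and two routes, $1\to2$ and $2\to1$. Each route has limiting arrival rate $1/2$ and variability $c^2$. Each visit has mean one and variance $\sigma^2$. Then
$$\Delta=\frac12\begin{pmatrix}1+\sigma^2&1\\1&1+\sigma^2\end{pmatrix},\qquad \Sigma=\begin{pmatrix}c^2+\sigma^2&c^2\\c^2&c^2+\sigma^2\end{pmatrix}.$$
The theorem applies, for instance, to uniform, lognormal and finite-variance Pareto requirements. For deterministic requirements $\Delta$ is singular, and the reflection matrix does not exist.

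## 5 Proof of Theorem 3.1

The proof has six parts. Subsection 5.1 collects facts about the reflection matrix. Subsection 5.2 defines an event on which the primitive data are well behaved at a given scale. Subsection 5.3 states the classification of fluid solutions, and Subsection 5.4 deduces state space collapse from it. Subsection 5.5 proves the long-run bounds. Subsection 5.6 identifies the limits.

Constants $C$ may change from line to line. They do not depend on $r$ or on the scale $M$ introduced below.

### 5.1 Preliminaries on the Reflection Matrix

We use three published results. In each, $R$ is completely-$\mathcal S$ and $\Sigma$ is positive definite.

**(O)** *Oscillation inequality* [20, Theorem 5.1]. Suppose that $z=x+Ry\ge0$ on an interval, the paths are càdlàg, and each $y_k$ is nondecreasing and increases only when $z_k\le\eta$. Then $\mathrm{Osc}(z)+\mathrm{Osc}(y)\le C(\mathrm{Osc}(x)+\eta)$ on that interval, where $C$ depends only on $R$.

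**(I)** *Invariance principle* [20, Theorem 4.1]. Suppose that $z^r=x^r+Ry^r\ge0$, where $y_k^r$ starts at zero, is nondecreasing, and increases only when $z_k^r=0$. If $x^r$ converges in law to a Brownian motion with drift $-R\gamma$ and covariance $R\Sigma R'$, then $(z^r,x^r,y^r)$ is $C$-tight. A limit point is an SRBM if $x(t)-x(0)+R\gamma t$ is a martingale in the filtration of $(z,x,y)$.

**(S)** *Stability* [5, Theorem 2.6]. If every solution of (3.2) with $\hat X(t)=-\gamma t$ tends to zero, then the SRBM has a unique stationary law.

**Lemma 5.1.** *The matrices $\Delta+\Delta'$, $R+R'$ and $\Sigma$ are positive definite, and $R$ is completely-$\mathcal S$. If $\gamma>0$, every solution $(z,y)$ of (3.2) with $\hat X(t)=-\gamma t$ is Lipschitz and satisfies $\gamma'\dot z\le-1/C$ almost everywhere on $\{z\ne0\}$.*

*Proof.* Take $x\in\mathbb R^{\mathcal K_0}$, extended by zero to the other stations, and put $g=\Gamma'x$. Then $g_j=m_jx_{k(j)}+(Pg)_j$. Using (2.6) and $\alpha=\lambda+P'\alpha$, we obtain
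$$2x'\Delta x=\sum_j\alpha_j\big[x_{k(j)}^2\mathrm{Var}S_j+g_j^2-(Pg)_j^2\big]=\sum_j\big[\alpha_jx_{k(j)}^2\mathrm{Var}S_j+\alpha_j\mathrm{Var}(g'\phi_j)+\lambda_jg_j^2\big].$$
Consequently
$$x'\Sigma x=\sum_j\big[\alpha_jx_{k(j)}^2\mathrm{Var}S_j+\alpha_j\mathrm{Var}(g'\phi_j)+\lambda_jc_j^2g_j^2\big]. \tag{5.1}$$
Both forms are positive for $x\neq0$, since (2.1) gives $\mathrm{Var}S_j>0$. Hence $R$ exists and $R+R'=R(\Delta+\Delta')R'$ is positive definite. So $R$ is a P-matrix, and therefore completely-$\mathcal S$.

The paths $z$ and $y$ are Lipschitz by (O). At an interior point of differentiability, either $z_k>0$ and $\dot y_k=0$, or $z_k=0$ and $\dot z_k=0$. Thus $\dot y'\dot z=0$, and
$$-\gamma'\dot z=(\dot y-\gamma)'R(\dot y-\gamma).$$
If $z\ne0$, then $|\dot y-\gamma|\ge\min_k\gamma_k$, which proves the last claim. $\Box$

### 5.2 Regular Primitive Data

In this subsection and in Lemmas 5.4 and 5.5, the state at time zero is arbitrary. When we restart at a later time, we renumber the unused primitive variables. They are independent of the past and have their original law.

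Choose $b=b_r\to\infty$ with $b/r\to0$ so slowly that
$$(r/b)^2\,\mathbb E[S_j^2;S_j>b]\to0\quad\text{for all }j. \tag{5.2}$$
Then $\bar G_j(b)=o(r^{-2})$ and $\mathbb E[S_j;S_j>b]=o(r^{-1})$. Call a visit *large* if its requirement exceeds $b$. For a visit in progress at time zero, use its residual requirement at that time. We measure the size of a state by
$$\Xi=|Q|+\sum_{\text{jobs}}(\text{residual requirement}\wedge b),$$
$$\Xi^*=r\cdot\#\{\text{jobs with residual requirement}>b\}+\sum_{j:\lambda_j>0}(\text{residual interarrival time of class }j).$$

Define $W^o$ like $W$, omitting large visits, and put $U^o=BW^o+\Gamma P'Q$. Let $Y^o$ be the idle time plus the service effort spent on large visits. Define $X^o$ like $X$, with $S_{j,i}1_{\{S_{j,i}\le b\}}$ in place of $S_{j,i}$. Then $U^o=U^o(0)+X^o+Y^o$, as in (2.5).

The distance from the fixed points is
$$\varepsilon(t)=\sum_j\big(|Q_j(t)-\rho_jZ_{k(j)}(t)|+|W_j^o(t)-\beta_jZ_{k(j)}(t)|\big).$$
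Summing over $j\in k$ shows that $(1-\varrho_k)Z_k\le\varepsilon$. Therefore
$$Z=R\big(U^o(0)+X^o-e\big)+RY^o,\qquad |e|\le C\varepsilon,\qquad |Q|\le|Z|+C\varepsilon . \tag{5.3}$$

Fix a scale $M\ge r$ and put $N=\lceil10C_0rM\rceil$, where $C_0\ge1+|\lambda|$ is the constant in (5.4) below. The data are *$\delta$-regular* if the following hold for every $j$.

* **(R1)** For $0\le n<l\le N$, we have $|\sum_{n<i\le l}(y_i-\mathbb Ey_i)|\le\delta(M+l-n)$. Here $y_i$ is $\xi_{j,i}$, a coordinate of $\phi_{j,i}$, or $1_{\{S_{j,i}>x\}}$ for any $x\ge0$.
* **(R2)** For $n\le N$ and $L\ge1$,
$$\sum_{i\le n}S_{j,i}1\{L<S_{j,i}\le b,\ n-i<2C_0MS_{j,i}\}\le100\,C_0M\big(\mathbb E[S_j^2;S_j>L/2]+\delta\big).$$
* **(R3)** At most $\delta M/r$ of $S_{j,1},\dots,S_{j,N}$ exceed $b$.

The data are *$\delta$-calm* if $\max_{l\le N}|\sum_{1\le i\le l}(y_i-\mathbb Ey_i)|\le\delta M$ whenever $y_i$ is $\xi_{j,i}$, a coordinate of $\phi_{j,i}$, or $S_{j,i}1_{\{S_{j,i}\le b\}}$.

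Suppose that $\delta$ is small, $r\ge1/\delta$, (R1) holds, $\Xi^*(0)\le\delta M$, and $|Q|\le M$ on $[0,t]$, where $t\le rM$. By (2.3), $(I-P')A=E+N^R+P'(Q(0)-Q)$. On $(s,t]$, the increment of $E$ is at most $C(M+t-s)$, and that of $N^R$ is at most $C\delta(M+|A(t)-A(s)|)$. Hence
$$|A(t)-A(s)|\le C_0(M+t-s). \tag{5.4}$$
At most $M+J$ jobs move at one instant. Induction over event times therefore shows that all indices used stay below $N$.

**Lemma 5.2.** *Fix $\delta>0$. For large $r$ and all $M\ge r$, the data fail to be $\delta$-regular with probability at most $\pi(r,M)$, and fail to be $\delta$-calm with probability at most $\pi(r,M)+C_\delta(r/M)^2$. Here*
$$\pi(r,Kr)\to0\ \text{ for each }K\ge1,\qquad \int_r^\infty\pi(r,M)\,dM=o(r).$$

*Proof.* For centered i.i.d. $y_i$, the Hoffmann-Jørgensen inequality [9, Proposition 6.7] and Kolmogorov's inequality give
$$\mathbb P\Big(\max_{l\le n}\Big|\sum_{i\le l}y_i\Big|>x\Big)\le n\mathbb P(|y_1|>x/4)+\big(16n\mathbb Ey_1^2/x^2\big)^2 .$$
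For calmness, apply this with $n=N$. For (R1), apply it to $O(r)$ blocks of length $\lceil M\rceil$. Finitely many sets $(x,\infty)$ and $[x,\infty)$ bracket all half-lines within $G_j$-measure $\delta/2$, so only finitely many indicators are needed.

A binomial variable $V$ satisfies $\mathbb P(V>x)\le\exp(-ux+(e^u-1)\mathbb EV)$ for every $u>0$. The count in (R3) has mean $o(M/r)$. Since $u$ is arbitrary, (R3) fails with probability $o(1)e^{-M/r}$, uniformly in $M\ge r$.

For (R2), put $b_l=2^{-l}b$ for those $l\ge0$ with $b_l\ge1$. Divide the indices into blocks of length $\lceil2C_0Mb_l\rceil$. Require the number of values in $(b_l/2,b_l]$ in each block to be at most twice its mean plus $\delta2^{l/2}M/b$. Taking $u=1$ above, the failure probability is at most
$$C\sum_l\frac{2^lr}{b}\exp(-\delta2^{l/2}M/b)=o(1)e^{-M/r}.$$
The terms of level $l$ in (R2) lie in two blocks. On the required event their sum is at most
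$$12C_0Mb_l^2\,\mathbb P(b_l/2<S_j\le b_l)+2\delta2^{-l/2}M.$$
Summing over $b_l>L$ gives (R2).

We may therefore take
$$\pi(r,M)=C_\delta\, rM\sum_j\mathbb P(\xi_j>M/C_\delta)+C_\delta\, r/M^2+o(1)e^{-M/r}.$$
The stated properties follow from $\mathbb E\xi_j^2<\infty$. $\Box$

### 5.3 Fluid Limiting Processes

A *bounded fluid solution* is a triple $(q,\bar A,\bar D)$ of continuous functions on $(-\infty,0]$, with $\bar A,\bar D$ nondecreasing, $q\ge0$ and $|q|\le1$, that has the following two properties. First,
$$dq=d\bar A-d\bar D,\qquad d\bar A=\lambda\,dt+P'd\bar D. \tag{5.5}$$
Second, put $z_k=\sum_{j\in k}q_j$, and call the connected components of $\{z_k>0\}$ *excursions*. If $t$ lies in an excursion with left endpoint $\ell\ge-\infty$, then
$$q_j(t)=\int_\ell^t\bar G_j\Big(\int_s^t\frac{du}{z_k(u)}\Big)d\bar A_j(s),\qquad j\in k. \tag{5.6}$$

**Lemma 5.3.** *In every bounded fluid solution, each $z_k$ is constant, $q_j=\rho_jz_{k(j)}$, and $d\bar A=\alpha\,dt$.*

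The proof is given in Section 6.

### 5.4 A Key Lemma on the Finer Time Scale

**Lemma 5.4.** *For each $\zeta>0$ there is $\delta>0$ with the following property. Suppose that $M\ge r\ge1/\delta$, the data are $\delta$-regular, $\Xi^*(0)\le\delta M$, $t\le rM$, and $|Q|\le M$ on $[0,t]$. If either $\Xi(0)\le\delta M$ or $t\ge2Mb$, then $\varepsilon(t)\le\zeta M$.*

*Proof.* Consider any sequence of instances satisfying the hypotheses with $\delta\to0$. It suffices to find a subsequence along which $\varepsilon(t)=o(M)$. We look at the times $t+Ms$, with $s$ in compact subsets of $(-\infty,0]$.

**Part One: two estimates.** Every job is served at rate at least $1/M$. A visit of size $S\ge1$ therefore lasts at most $MS$. By (5.4), fewer than $2C_0MS$ later jobs enter its class during that time. If $t\ge2Mb$, the initial visits that are not large end by time $Mb$, before the times under consideration. Otherwise their number and work are $o(M)$.

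Together with (R2) and (R3), this gives constants $\epsilon_L$, tending to zero as $L\to\infty$, with the following property.

**(T)** Consider the visits in progress that are initial or have requirement greater than $L$. Their number, and the residual work of those that are not large, are at most $(\epsilon_L+o(1))M$.

Next, let $x_i\ge0$ be monotone on a run of $O(M)$ consecutive indices. Then, uniformly in these thresholds,
$$\sum_i1_{\{S_{j,i}>x_i\}}=\sum_i\bar G_j(x_i)+o(M). \tag{5.7}$$
To see this, split the run into $n$ nearly equal blocks, and apply (R1) at the extreme thresholds of each block. The differences of $\bar G_j$ telescope, so the error is $O(n\delta M+M/n)$. Now take $n=\lceil\delta^{-1/2}\rceil$. If $t_i$ are the entry times to class $j\in k$, then (5.7) applies to $x_i=y+v_k(u)-v_k(t_i)$, for $y\ge0$ and $t_i\le u$.

**Part Two: continuous limits.** Shift time by $t$, and divide both time and mass by $M$. Before the original time zero, extend $dA$ and $dD$ by $\alpha\,ds$, keeping $Q$ constant. This extension matters only when $t/M$ is bounded, and then $Q(0)=o(M)$.

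By (5.4), along a subsequence the scaled measures converge vaguely on $(-\infty,0]$ to $d\bar A$ and $d\bar D$, and $Q(t)/M$ converges. By (R1), $d\bar A=\lambda\,ds+P'd\bar D$. Let $\omega_j(\eta)$ and $\omega_j^*(\eta)$ be the suprema of the $d\bar A_j$-mass and the $d\bar D_j$-mass of intervals of length $\eta$. Both are finite.

Consider the class $j$ departures in an unscaled interval $(u,u+\eta M]$, where $\eta\le1$. Fix $x>0$. Each departing job falls into one of three groups.

* It receives more than $x$ units of service in the interval. There are at most $\eta M/x$ such jobs.
* It enters in the interval with requirement at most $x$. There are at most $C\,\mathbb P(S_j\le x)M+o(M)$ such jobs.
* It is present at time $u$ with residual requirement at most $x$.

By (T) and (5.7), the last group has size at most
$$\int\#\{i:\ u-LM<t_i\le u,\ y-x\le v_k(u)-v_k(t_i)<y\}\,G_j(dy)+(\epsilon_L+o(1))M.$$
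For each $y$, the entry times counted lie in an interval of length at most $xM$. The integral is thus at most $(\omega_j(2x)+o(1))M$. Allowing for the extension before time zero, we get
$$\omega_j^*(\eta)\le\eta/x+C\,\mathbb P(S_j\le x)+\omega_j(2x)+\alpha_j\eta.$$
Let $\eta\downarrow0$ and then $x\downarrow0$. This gives $\omega^*(0+)\le\omega(0+)\le P'\omega^*(0+)$, so both vectors vanish. The limit measures have no atoms, including at $0$. Hence the scaled processes converge locally uniformly to continuous limits satisfying (5.5).

**Part Three: identification.** Let $s_1<s$ lie in one excursion of $z_k$, with left endpoint $\ell$. On $[s_1,s]$, the increments of $v_k$ converge uniformly to those of $\int du/z_k$. This limiting clock is strictly increasing, $\bar G_j$ has countably many discontinuities, and $d\bar A_j$ has no atoms. By (5.7), the scaled number of jobs that enter after $s_1$ and remain at $s$ converges to
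$$\int_{s_1}^s\bar G_j\Big(\int_u^s\frac{du'}{z_k(u')}\Big)d\bar A_j(u).$$
The mass of earlier jobs that remain at $s$ vanishes as $s_1\downarrow\ell$. For finite $\ell$ it is at most $z_k(s_1)$, and for $\ell=-\infty$ we use (T). So (5.6) holds, and Lemma 5.3 applies.

It follows that $Q_j(t)/M\to\rho_jz_k$ for $j\in k$. By (5.7), the scaled number of class $j$ jobs at time $t$ with requirement at most $L$ and residual requirement greater than $y$ converges to
$$\alpha_jz_k\int_0^\infty\mathbb P(x+y<S_j\le L)\,dx.$$
If $z_k=0$, this is immediate. Integration over $y\in[0,L]$ gives $\frac12\alpha_jz_k\mathbb E[S_j^2;S_j\le L]$. Letting $L\to\infty$ and using (T), we obtain $W_j^o(t)/M\to\beta_jz_k$. $\Box$

### 5.5 Long-Run Bounds

In this subsection $\gamma>0$.

**Lemma 5.5.** *There is $\eta>0$ such that, for every $\zeta>0$, some $\delta>0$ has the following property. Suppose that $M\ge r\ge1/\delta$, the data are $\delta$-regular and $\delta$-calm, $\Xi(0)\le\eta M$, and $\Xi^*(0)\le\delta M$. Then $|Q|\le M$ on $[0,rM]$ and $|Q(rM)|\le\zeta M$. If $Q(0)=0$, then $|Q|\le\zeta M$ on all of $[0,rM]$.*

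*Proof.* Fix a small constant $\zeta_0$. Let $\eta\le\zeta_0$ be a value of $\delta$ supplied by Lemma 5.4 for $\zeta_0$. Consider a sequence of instances with $\delta\to0$, and put
$$\sigma=\inf\{t:|Q(t)|>M/2\}\wedge rM .$$
On $[0,\sigma]$ we have $|Q|\le M/2+J\le M$. Calmness, (3.1) and (5.2) give $X^o(t)=-\gamma t/r+o(M)$ uniformly there.

At most $C\delta M/r$ large visits are in progress. So the increase of $Y_k^o$ on $\{Z_k>\sqrt\delta M\}$ is at most
$$rM\cdot\frac{C\delta M/r}{\sqrt\delta M}=o(M).$$
Move this part of $Y^o$ into the free term of (5.3). Then (O) applies with threshold $\sqrt\delta M$.

On $[0,\sigma\wedge2Mb]$, Lemma 5.4 gives $\varepsilon\le\zeta_0M$, and $X^o=o(M)$ because $b=o(r)$. By (O), $|Q|\le C\zeta_0M$ on this interval. Thus $\sigma>2Mb$ if $\zeta_0$ is small.

On $[2Mb,\sigma]$, Lemma 5.4 gives $\sup\varepsilon=o(M)$. By (O), the paths $Z(2Mb+rM\,\cdot)/M$ and their regulators, stopped at $\sigma$, have uniform subsequential limits. Up to the limiting stopping time, a limit $z$ solves (3.2) with $\hat X(t)=-\gamma t$ and $|z(0)|\le C\zeta_0$.

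By Lemma 5.1, $|z|\le C\zeta_0$ throughout, and $z$ vanishes from time $C\zeta_0$ on. Choose $\zeta_0$ so that $C\zeta_0<1/4$. Then eventually $\sigma=rM$, and $Q(rM)=o(M)$.

If $Q(0)=0$, Lemma 5.4 gives $\varepsilon=o(M)$ from time zero on. The same argument then yields $z\equiv0$. $\Box$

Now start the network empty. For $T\ge1$, write $\langle f\rangle=T^{-1}\int_0^T\mathbb Ef(t)\,dt$ and $\mu=\langle|Q|\rangle<\infty$.

**Lemma 5.6.** *Uniformly in $T\ge1$, we have $\langle\Xi\rangle\le C(\mu+r)$ and $\langle\Xi^*\rangle=o(\mu+r)$ as $r\to\infty$.*

*Proof.* Fix $j\in k$ and use $w=v_k(t)$ as the time variable. Let $\|\cdot\|_2$ be the norm of $L^2([0,v_k(T)],dw)$, and put $n=Z_k\vee1$. Then $dt=n\,dw$, so $\mathbb E\|n\|_2^2\le T(1+\mu)$.

Let $w_i$ be the entry times to class $j$ on this clock. Take a nondecreasing $f\ge0$ that vanishes on $(-\infty,0]$, and put
$$F(w)=\sum_{w_i\le w}f(S_{j,i}-w+w_i),\qquad \tilde F(w)=\sum_{w_i\le w}\bar f(w-w_i),\qquad \bar f(x)=\mathbb Ef(S_j-x).$$
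Both sums are restricted to $i\le A_j(T)$. For fixed $w$, the terms of $F-\tilde F$ are martingale differences, because $S_{j,i}$ is drawn after its entry time is known. Each job makes a bounded expected number of visits, so $\mathbb EA_j(T)\le CT$. Integrating the variances over $w$ gives
$$\mathbb E\|F-\tilde F\|_2^2\le CTf_2,\qquad f_2=\int_0^\infty\mathbb Ef(S_j-x)^2dx. \tag{5.8}$$

For $f=1_{(0,\infty)}$ we have $F=Q_j$; denote the corresponding $\tilde F$ by $\tilde Q$. By (5.8), $\mathbb E\|\tilde Q\|_2^2\le CT(1+\mu)$. Choose $x_0>0$ with $\bar G_j(x_0)\ge1/2$. At most $2\tilde Q(w)$ of the $w_i$ lie in $(w-x_0,w]$. So, for general $f$,
$$\tilde F(w)\le2\sum_{l\ge0}\bar f(lx_0)\tilde Q(w-lx_0),\qquad \|\tilde F\|_2\le Cf_1\|\tilde Q\|_2,$$
where $f_1=\bar f(0)+\int_0^\infty\bar f$. Since $\int F\,dt=\int Fn\,dw$, the Cauchy–Schwarz inequality yields
$$\langle F\rangle\le Cf_1(1+\mu)+C\sqrt{f_2(1+\mu)}.$$

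For $f(y)=y^+\wedge b$, we have $f_1\le C$ and $f_2\le Cb$. For $f=1_{(b,\infty)}$, both $f_1$ and $f_2$ are $o(1/r)$. Finally, Lorden's inequality [11] bounds the expected residual interarrival time of class $j$ by $\mathbb E\xi_j^2/\lambda_j^r$ at all times. These three estimates prove the lemma. $\Box$

**Lemma 5.7.** *For large $r$, we have $\mu\le Cr$ for all $T\ge1$. Moreover,*
$$\lim_{K\to\infty}\limsup_{r\to\infty}\sup_{T\ge1}\big\langle(|Q|/r-K)^+\big\rangle=0.$$

*Proof.* Fix $\zeta$ and take $\delta$ from Lemma 5.5. For $M\ge r$ and $t\ge rM$, restart at time $t-rM$. Lemmas 5.2 and 5.5 give
$$\mathbb P(|Q(t)|>\zeta M)\le\mathbb P(\Xi(t-rM)>\eta M)+\mathbb P(\Xi^*(t-rM)>\delta M)+2\pi(r,M)+C_\delta(r/M)^2 .$$
For $t<rM$, the last assertion of Lemma 5.5 gives the same bound, with the first two terms replaced by $\mathbb P(\Xi^*(0)>\delta M)$.

Average over $t\in[0,T]$, and then integrate over $M\ge Kr$, where $K\ge1$. By Lemma 5.6,
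$$\big\langle(|Q|-\zeta Kr)^+\big\rangle\le\zeta\big[(C+o(1))(\mu+r)+C_\delta r/K\big].$$
The constant $C$ does not depend on $\zeta$, because $\eta$ does not. Taking $K=1$ and $\zeta$ small gives $\mu\le Cr$. For the second claim, divide by $r$ and let $r\to\infty$, $K\to\infty$ and $\zeta\to0$, in that order. $\Box$

### 5.6 Completion of the Proof

Put $N_j^E(t)=\sum_{1\le i\le E_j(t)}(1-\xi_{j,i})$ and
$$\mathcal M=\Gamma(N^E+N^R)+BN^S .$$
Each summand is centered and independent of the past when it is revealed. So $\mathcal M$ is a martingale in the filtration of the network. Counting expected visits gives
$$\mathbb E|\mathcal M(t)-\mathcal M(s)|^2\le C\big(1+t-s+\mathbb E|Q(s)|\big). \tag{5.9}$$
The difference $E_j(t)-\lambda_j^rt-N_j^E(t)$ is $\lambda_j^r$ times the change in the residual interarrival time. Since $\mathbb E\xi_j^2<\infty$, uniformly on time intervals of length $O(r^2)$,
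$$X(t)=\mathcal M(t)-\gamma t/r+o_{\mathbb P}(r). \tag{5.10}$$

**Part One: the diffusion limit.** Fix $T\ge1$ and $K\ge T$. Put $M=Kr$, and let $\sigma$ be the first time at which $|Q|>M/2$. By Lemma 5.2, for each fixed $\delta$ the data are $\delta$-regular with probability tending to one. If $\delta<1/K$, there are then no large visits before $\sigma\wedge r^2T$.

Lemma 5.4 gives $\sup\varepsilon=o_{\mathbb P}(r)$ on $[0,\sigma\wedge r^2T]$. By (5.3) and (O), on this interval
$$|Q|\le C\sup_{t\le r^2T}|X(t)|+o_{\mathbb P}(r).$$
By (5.9), (5.10) and Doob's inequality, $\limsup_r\mathbb P(\sigma\le r^2T)\to0$ as $K\to\infty$. Hence, on $[0,r^2T]$, we have $\sup|Q|=O_{\mathbb P}(r)$ and $\sup\varepsilon=o_{\mathbb P}(r)$. Moreover, $(W^o,X^o,Y^o)=(W,X,Y)$ there with probability tending to one.

Now (2.3) shows that $A(r^2t)/r^2$ and $D(r^2t)/r^2$ converge to $\alpha t$ in probability, uniformly on compact sets. Donsker's theorem and the random time change theorem give $X(r^2\cdot)/r\Rightarrow\hat X$. The covariance is $\Sigma$ by (5.1).

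Apply (I) to the scaled form of (5.3). The martingales $\mathcal M(r^2\cdot)/r$ are bounded in $L^2$ at each time, and the scaled $Z$ and $Y$ are adapted to their filtrations. So the martingale property passes to every limit point. Every limit point is therefore the SRBM (3.2). The bound on $\varepsilon$ gives the limits of $Q$ and $W$. This proves Part A.

**Part Two: the long-run limit.** Lemma 5.1 and (S) give a unique stationary law. Take any sequence $T_r\ge r^3$. Let $\tau$ be uniform on $[0,T_r]$ and independent of the network. By Lemmas 5.6 and 5.7,
$$\mathbb E\,\Xi(\tau)\le Cr,\qquad \mathbb E\,\Xi^*(\tau)=o(r).$$

Restart at time $\tau$ and put $M=Kr$. By Lemmas 5.2 and 5.5, $|Q|\le M$ on $[\tau,\tau+Kr^2]$ with probability at least $1-C/K-o(1)$. Apart from an event of vanishing probability, there are then no large visits in this interval. Since $2Mb=o(r^2)$, Lemma 5.4 applies from time $\tau+r^2$ on. Letting $K\to\infty$, we find that $\sup\varepsilon=o_{\mathbb P}(r)$ on $[\tau+r^2,\tau+Tr^2]$ for every fixed $T$.

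The argument of Part One now applies to $Z(\tau+r^2+r^2\,\cdot)/r$, whose initial values are tight. Every subsequence has a further subsequence that converges to an SRBM with some initial law.

For fixed $t$, the laws of $\tau$ and $\tau+r^2(1+t)$ differ by $o(1)$ in total variation. Thus all one-time marginals of the limit coincide, and they equal the stationary law. The same observation and the bound on $\varepsilon$ give $Q(\tau)/r\Rightarrow\hat Q(\infty)$.

Lemma 5.7 supplies uniform integrability, so $\mathbb Ef(Q(\tau)/r)\to\mathbb Ef(\hat Q(\infty))$. As the sequence $T_r\ge r^3$ was arbitrary, (3.3) follows. $\Box$

## 6 Proof of Lemma 5.3

We first show that the flows have densities and that the cost $H$ is bounded and nonincreasing. Its total dissipation is then finite. The non-lattice condition converts this into convergence of the flow rates to $\alpha$, on average, as $t\to-\infty$. This forces $H$ to vanish at $-\infty$, and hence everywhere.

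By (5.5), $\bar A(t)-\bar A(s)$ and $\bar D(t)-\bar D(s)$ both equal $\alpha(t-s)+O(1)$. When class $j$ is under discussion, $z$ means $z_{k(j)}$. In convolutions, $\bar G_j$ is zero on the negative axis.

**Step One: the service clock and absolute continuity.** For each excursion $e$ of a station $k$, fix $t_e\in e$ and put $v(t)=\int_{t_e}^tdu/z_k(u)$ on $e$. This clock is locally bi-Lipschitz, and $v(t)-v(s)\ge t-s$. Let $A_j^e$ be the image under $v$ of $d\bar A_j$ restricted to $e$. On all of $\mathbb R$, define
$$q_j^e=\bar G_j*A_j^e,\qquad z^e=\sum_{j\in k}q_j^e,\qquad t^e(w)=t_e+\int_0^wz^e .$$
By (5.6), $q_j^e(v(t))=q_j(t)$ and $t^e(v(t))=t$ on $e$. To the left of $v(e)$, $z^e$ vanishes. To the right, it is at most the value of $z_k$ at the right endpoint of $e$, which is zero unless $0\in e$. In particular, $t^e$ is nondecreasing and 1-Lipschitz.

Since $dq_j^e=A_j^e-G_j*A_j^e$, the image of $d\bar D_j$ on $v(e)$ is $G_j*A_j^e$. On $\{z=0\}$ we have $d\bar D_j=d\bar A_j$, because the derivative measure of a continuous function of bounded variation vanishes on each level set.

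Let $A^\perp$ and $D^\perp$ be the singular parts of $d\bar A$ and $d\bar D$. Convolution preserves absolute continuity, so
$$D_j^\perp(s,0]\le A_j^\perp(s,0]+\int_{-\infty}^s\bar G_j(s-u)A_j^\perp(du).$$
The integral is bounded uniformly in $s$, and $A^\perp=P'D^\perp$. Hence $A^\perp$ has finite total mass. The integral therefore tends to zero as $s\to-\infty$. The total masses then satisfy $A^\perp\le P'A^\perp$, so $A^\perp=D^\perp=0$.

Write $a_j$ and $d_j$ for the densities of $\bar A_j$ and $\bar D_j$, and $\alpha_jh_j^e$ for the density of $A_j^e$. Dropping the index $e$, we have, almost everywhere with $w=v(t)$,
$$a_j(t)=\alpha_j\frac{h_j(w)}{z(t)},\qquad d_j(t)=\alpha_j\frac{(G_j*h_j)(w)}{z(t)},\qquad q_j(t)=\alpha_j(\bar G_j*h_j)(w). \tag{6.1}$$
The profile of Section 2.3 at time $t$ is $x\mapsto h_j(w-x)$.

**Step Two: the cost is bounded.** For $\kappa>1$, let $\psi_\kappa$ equal $\psi$ on $[0,\kappa]$ and continue it along its tangent line. Then
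$$0\le\psi_\kappa\uparrow\psi,\qquad \psi_\kappa(x)\le1+x\log\kappa,\qquad \partial_y\big[y\psi_\kappa(h/y)\big]=1-\min(h/y,\kappa). \tag{6.2}$$
Define $H_j^\kappa(t)$ by (2.4), with $\psi_\kappa$ in place of $\psi$. Define the inflow and outflow of cost by
$$\mathcal I_j^\kappa=\alpha_j\psi_\kappa(a_j/\alpha_j),\qquad \mathcal O_j^\kappa=\alpha_j\int\psi_\kappa\big(h_j(w-x)/z\big)G_j(dx).$$
On $\{z=0\}$, put $\mathcal O_j^\kappa=\mathcal I_j^\kappa$. Since $a=\lambda+P'd$, $\alpha=\lambda+P'\alpha$ and $\psi_\kappa(1)=0$, Jensen's inequality gives
$$\mathcal I_j^\kappa\le\sum_lP_{lj}\alpha_l\psi_\kappa(d_l/\alpha_l),\qquad \alpha_l\psi_\kappa(d_l/\alpha_l)\le\mathcal O_l^\kappa . \tag{6.3}$$

Within an excursion, differentiate $H_j^\kappa$, using $\frac d{dw}(\bar G_j*f)=f-G_j*f$ and (6.2). This gives
$$H_j^\kappa(t)-H_j^\kappa(s)=\int_s^t\big(\mathcal I_j^\kappa-\mathcal O_j^\kappa+\chi_j^\kappa\dot z\big)du, \tag{6.4}$$
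where
$$\chi_j^\kappa=\rho_j-\alpha_j\int_0^\infty\bar G_j(x)\min\big(h_j(w-x)/z,\kappa\big)\,dx\in[-1,1].$$
Put $\chi_j^\kappa=0$ on $\{z=0\}$. The integrand in (6.4) is then locally integrable and vanishes on that set. Also, $H_j^\kappa\le(1+\log\kappa)z$ tends to zero with $z$. Summing over excursions shows that (6.4) holds for all $s<t\le0$.

By (6.3), $\mathcal I^\kappa\le P'\mathcal O^\kappa$. Combining this with (6.4) and $(I-P')^{-1}\ge0$, we get
$$\int_s^t|\mathcal I^\kappa|\le C\Big(\sum_jH_j^\kappa(s)+\int_s^t|\dot q|\Big), \tag{6.5}$$
with $C$ independent of $\kappa$.

In the other direction, integrating the derivative in (6.2) gives
$$y\psi_\kappa(h/y)\le\tilde y\psi_\kappa(h/\tilde y)+|y-\tilde y|+h\log^+(\tilde y/y).$$
Use this with $y=z(t)$, $\tilde y=z^e(w-x)$ and $h=h_j(w-x)$. If $\tilde y=h=0$, the first and last terms on the right are read as zero. Changing variables, we obtain
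$$\begin{aligned}H_j^\kappa(t)\le{}&\int_0^\infty\bar G_j(x)\mathcal I_j^\kappa(t-x)\,dx+\alpha_j\int_0^\infty\bar G_j(x)\,|z(t)-z^e(w-x)|\,dx\\&+\int_\ell^t\bar G_j\big(v(t)-v(u)\big)a_j(u)\log^+\frac{z(u)}{z(t)}\,du .\end{aligned} \tag{6.6}$$
The second term is at most $1$. By (5.6), the third is at most $z(t)\log(1/z(t))\le1$.

Let $\Psi$ be the supremum of $\int|\mathcal I^\kappa|$ over intervals of a fixed length $L\ge1$. It is finite by (6.2). By (6.6), the average of $\sum_jH_j^\kappa$ over any such interval is at most $C+C\Psi/L$. Average (6.5) over $s\in[t-2L,t-L]$ and use $\int_s^t|\dot q|\le C(1+t-s)$. The result is
$$\Psi\le CL+C\Psi/L .$$
Choosing $L$ large bounds $\Psi$ uniformly in $\kappa$.

Now let $\kappa\to\infty$ and drop the superscript. By monotone and dominated convergence, (6.3)–(6.6) persist, with $\chi_j=\rho_j-q_j/z$ on excursions. Each $H_j$ is bounded, and $\mathcal I$ has uniformly bounded integrals over unit intervals.

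**Step Three: dissipation.** On excursions, $\sum_{j\in k}\chi_j=\varrho_k-1$. This is where the identity of the multiplier in (2.2) with the station population is decisive: the terms in $\dot z$ cancel against the last sum in (2.4). By (6.3),
$$H(s)-H(t)=\int_s^t\sum_j(\mathcal O_j-\mathcal I_j)\ge\int_s^t\sum_j\big(\mathcal O_j-\alpha_j\psi(d_j/\alpha_j)\big)\ge0. \tag{6.7}$$
Thus $H$ is nonincreasing, and the last integral is finite over $(-\infty,0]$.

Write $\tau_xF(w)=F(w-x)$ and
$$\Lambda_j=\int|\tau_xh_j-G_j*h_j|\,G_j(dx).$$
On an excursion, Pinsker's inequality [14] gives
$$\big(\mathcal O_j-\alpha_j\psi(d_j/\alpha_j)\big)dt=\alpha_j\Big(\int\tau_xh_j\log\frac{\tau_xh_j}{G_j*h_j}\,G_j(dx)\Big)dw\ge\frac{\alpha_j\Lambda_j^2}{2\,G_j*h_j}\,dw. \tag{6.8}$$

**Step Four: the rates converge on average.** Fix a station. For a family $F=(F^e)$ of functions on $\mathbb R$, indexed by its excursions, and an interval $V\subset\mathbb R$, put
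$$\mathcal N_V(F)=\sum_e\int1_{\{t^e(w)\in V\}}|F^e(w)|\,dw,\qquad \|F\|=\limsup_{T\to\infty}\frac{\mathcal N_{[-T,0]}(F)}T .$$
Call $F$ *tame* if $\mathcal N_V(F)$ is bounded over unit intervals $V$. The families $h_j$ and $z$ are tame. Since each $t^e$ is nondecreasing and 1-Lipschitz,
$$\mathcal N_{[s,t]}(\tau_xF)\le\mathcal N_{[s-x^+,\,t+x^-]}(F). \tag{6.9}$$
So $\|\cdot\|$ is a translation-invariant seminorm on tame families. Convolution with a finite measure having a first moment preserves tameness. By dominated convergence, it also preserves the property $\|F\|=0$. Both $G_j$ and $\bar G_j(x)\,dx$ are such measures.

Outside the ranges $v(e)$, we have $G_j*h_j=\Lambda_j=0$ almost everywhere on $\{t^e\le0\}$. Hence (6.7), (6.8) and the Cauchy–Schwarz inequality give $\mathcal N_{[-T,0]}(\Lambda_j)=O(\sqrt T)$. Since $q_j=\alpha_j\bar G_j*h_j$, it follows that
$$\frac1T\int\mathcal N_{[-T,0]}(\tau_xq_j-G_j*q_j)\,G_j(dx)\le\frac{\alpha_j}T\,\mathcal N_{[-T,0]}(\bar G_j*\Lambda_j)\to0. \tag{6.10}$$

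By (6.9), for all $T\ge1$,
$$\frac1T\mathcal N_{[-T,0]}(\tau_xq_j-\tau_{\tilde x}q_j)\le C\int|\bar G_j(y-x)-\bar G_j(y-\tilde x)|(1+|y|)\,dy .$$
The right side tends to zero as $\tilde x\to x$. This equicontinuity and (6.10) imply $\|\tau_xq_j-G_j*q_j\|=0$ for every $x$ in the support of $G_j$.

Therefore $\{x:\|\tau_xq_j-q_j\|=0\}$ is a closed subgroup of $\mathbb R$ that contains all differences of support points. By (2.1), it is $\mathbb R$. Summing over the classes of the station gives $\|\tau_xz-z\|=0$ for all $x$. By dominated convergence, $\|G_j*z-z\|=0$.

By (6.9) and tameness, we now have
$$\mathcal N_{[-T,0]}(G_j*h_j-z)\le\mathcal N_{[-T,0]}(h_j-z)+o(T).$$
In view of (6.1), and since $d_j=a_j$ almost everywhere on $\{z=0\}$, this says that
$$\int_{-T}^0|d_j-\alpha_j|\le\int_{-T}^0|a_j-\alpha_j|+o(T).$$
But $a-\alpha=P'(d-\alpha)$, and $P$ has spectral radius less than one. So both integrals are $o(T)$. Using $\dot q=a-d$ and then (6.5), we conclude that
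$$\int_{-T}^0\big(|a-\alpha|+|\dot q|+|\mathcal I|\big)=o(T). \tag{6.11}$$

**Step Five: the cost vanishes.** Put
$$\Theta(t)=\sum_j\int_0^\infty\bar G_j(x)\Big(\mathcal I_j(t-x)+|a_j(t-x)-\alpha_j|+\int_{t-x}^t|\dot q|\Big)dx .$$
By (6.11) and dominated convergence, $\int_{-T}^0\Theta=o(T)$. So $\Theta(t_n)\to0$ along some sequence $t_n\to-\infty$.

The first two terms of (6.6) are at most $C\Theta(t)$. For the second, note that $z^e(w-x)$ is a value of $z$ on $[t-x,t]$. The third term is at most $C\Theta(t)/z(t)$, because $\log^+(\tilde y/y)\le|\tilde y-y|/y$. Combining this with its earlier bound gives
$$H_j\le C\Theta+\min\{z\log(1/z),\ C\Theta/z\}.$$
Thus $H_j(t_n)\to0$ for every $j$.

Jensen's inequality gives $\sum_{j\in k}H_j\ge\varrho_k\psi(1/\varrho_k)z_k$. So $z_k(t_n)\to0$ whenever $\varrho_k<1$, and hence $H(t_n)\to0$. As $H$ is nonnegative and nonincreasing, $H\equiv0$.

On an excursion, it follows that $h_j(w-x)=z^e(w)$ for almost every $x\ge0$ with $\bar G_j(x)>0$. Therefore $q_j=\rho_jz$. Comparing nearby values of $w$ shows that $z$ is locally constant where it is positive. By continuity, $z$ is constant. Finally, (5.5) with $dq=0$ gives $d\bar A=\alpha\,dt$. $\Box$
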